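# Western boundary currents over curved bathymetry and cliffs, and the sharp frequency threshold of the quasi-geostrophic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalibard and Gentil justified a quasi-geostrophic expansion for a linear rotating stratified fluid over a planar slope, at forcing frequencies $\omega\le\beta^{2/3}\nu_h^{1/3}$. They suggested that the range extends to $\omega\le\beta^{3/4}\nu_h^{1/4}$, and left curved bottoms and cliffs open. We justify the expansion to all orders over curved depth profiles, which may contain vertical cliffs and overhangs. The expansion parameter is
$$\mu=\max\Big\{\varepsilon\beta,\ \frac{\varepsilon\omega^3}{\beta\nu_h},\ \frac{\varepsilon\omega^8}{\beta^5\nu_h^2}\Big\}.$$
Over a planar slope, and for $\omega\ll\beta$, we prove that the quasi-geostrophic approximation is valid if and only if $\mu\to0$. The suggested extension is therefore true for some parameters and false for others.

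## 1. Introduction

### 1.1 The model and known results

Write $y=x_2$, $v^\perp=(-v_2,v_1)$, $\operatorname{curl}v=\partial_1v_2-\partial_2v_1$ and $\Delta_\nu=\nu_h\Delta_h+\nu_3\partial_3^2$. The model of [DG] is
$$
\begin{aligned}
&(\partial_t-\Delta_\nu)u_h+\varepsilon^{-1}(1+\varepsilon\beta y)u_h^\perp+\varepsilon^{-1}\nabla_hp=\beta\,\Re(e^{i\omega t}F),\\
&\delta^2(\partial_t-\Delta_\nu)u_3+\varepsilon^{-1}(\partial_3p+\rho)=0,\\
&\partial_t\rho=\varepsilon^{-1}u_3,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,
\end{aligned}\tag{1.1}
$$
with
$$\beta=\varepsilon^{-a},\quad \omega=\varepsilon^{-b},\quad \nu_h=\varepsilon^d,\quad \nu_3=\varepsilon^e,\quad \delta=\varepsilon,\qquad 0<a<1,\quad e\ge d\ge0.$$

To my knowledge, the best result on (1.1) is [DG, Theorem 1.2]. It gives a two-term expansion of time-periodic solutions with relative error $(\varepsilon\beta)^2$. It assumes that $\Omega=\{x_3>x_1\tan\alpha\}$ with $\alpha<0$, and that $b\le(2a-d)/3$. The authors write that this condition can probably be relaxed to $b\le(3a-d)/4$. In their Remark 1.6 they list non-flat topography as a main open extension, and the transition from a slope to a cliff as one of its major difficulties.

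Other related results concern unstratified fluids. See [DeG, DSR] for two-dimensional Munk layers, and [CFG, JDG] for Ekman layers over large topography.

### 1.2 Setting

Fix $g:\mathbb R\to\mathbb R$ such that $g'$ and all its derivatives are bounded. Put
$$X=x_1-g(x_3),\qquad \Omega=\{X>0\},\qquad \partial_\tau=\partial_3+g'\partial_1 .$$
In the coordinates $(X,y,x_3)$, the coordinate derivatives are $\partial_1,\partial_2,\partial_\tau$. The domain of [DG] is the case $g'\equiv\cot\alpha$. Cliffs are points where $g'=0$.

We assume $b<a$ throughout and set
$$\eta=\varepsilon\beta,\quad \sigma=\omega/\beta,\quad \ell=(\nu_h/\beta)^{1/3},\quad \theta=\nu_3/\nu_h,\quad \kappa=\sigma\eta,\quad f=1+\eta y,$$
$$\nabla_\theta=(\nabla_h,\sqrt\theta\,\partial_3),\qquad \Delta_\theta=\Delta_h+\theta\partial_3^2,\qquad D=i\sigma-\ell^3\Delta_\theta .$$
The complex amplitude of a time-harmonic solution of (1.1) satisfies
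$$
\begin{gathered}
\eta Du_h+fu_h^\perp+\nabla_hp=\eta F,\qquad \eta\delta^2Du_3+\partial_3p+\rho=0,\\
u_3=i\kappa\rho,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0 .
\end{gathered}\tag{1.2}
$$

The relevant scales, all powers of $\varepsilon$, are
$$\lambda=\max(\ell,\sigma),\quad \Lambda=(\lambda/\ell)^3,\quad L=\lambda\Lambda,\quad Y=\max(1,\lambda L),\quad A=L^{1/2}/\lambda,\quad \mu=\eta\Lambda Y .$$
The boundary current oscillates at scale $\lambda$. It has width $L$, meridional extent $Y$, and $L^2$ norm of order $A\ge1$. This $\mu$ is the quantity in the abstract, and
$$\mu\to0\iff b<b_*:=\min\Big\{\frac{1+a-d}3,\ \frac{1+5a-2d}8\Big\}.$$
One always has $b_*>(2a-d)/3$. In the range of [DG], $\Lambda=Y=1$, $\mu=\varepsilon\beta$ and $A=(\beta/\nu_h)^{1/6}$.

Below, $\|\cdot\|$ is the $L^2$ norm, $\varepsilon$ is small, and constants are independent of $\varepsilon$. For $j\in\mathbb Z$, $\partial_2^j$ is the Fourier multiplier $(i\xi)^j$.

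**Hypothesis (F).** For some $\gamma_0>0$, $\|e^{\gamma_0X}y^i\partial_2^j\partial_1^k\partial_3^lF\|<\infty$ for all $i,k,l\in\mathbb N$ and $j\in\mathbb Z$.

These are the smoothness, decay and spectral gap assumptions of [DG], together with decay in $y$. Such decay is implicitly needed there too, since the correctors contain powers of $y$. Any given estimate below uses only finitely many of these norms, as one sees by stopping the asymptotic sums at a finite order.

Let $m=(g'^2+\delta^2)^{1/2}$ and $\vartheta=1+\theta g'^2$.

**Hypothesis (T).** There is a power $T$ of $\varepsilon$, with $1\le T\le1/\sigma$ and $\ell T\to0$, such that
$$|g^{(j+1)}|\le C_jT^j\min(m,\Lambda^{-1})\qquad\text{for all }j\ge1 .$$

Since $L\le 1$ is equivalent to $b\le(3a-d)/4$, (T) holds in the following cases.

1. **Planes**, including vertical walls, for every $b<a$. Take $T=1$.
2. **Every profile with $\inf|g'|>0$**, for $b\le(3a-d)/4$. Take $T=\Lambda$.
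3. **Profiles with cliffs**, for $b\le(3a-d)/4$, provided that $|g^{(j+1)}|\lesssim|g'|^{1-j/r}$ for $1\le j<r$, where $r$ is an integer with $1/r\le a-b$ and $1/r<(a+d)/3$. Then $|g^{(j+1)}|\lesssim m\delta^{-j/r}$ for all $j\ge1$, so we take $T=\max(\Lambda,\varepsilon^{-1/r})$.

In case 3, the bound on $g$ holds with $r=2$ for every monotone profile, by Glaeser's inequality $|g''|^2\le2\|g'''\|_\infty|g'|$. It holds with a given $r$ if $g'=\pm\varphi^r$ with $\varphi\in C_b^\infty$, which allows overhangs. It holds for every $r$ if $g'=-e^{1/x_3}\mathbf 1_{x_3<0}$, a slope that turns into a vertical wall.

**Solutions.** Let $\mathcal V$ be the space of divergence-free fields with $\nabla u\in L^2$ and zero trace. Hardy's inequality gives $\|u/X\|\le2\|\partial_1u\|$ on $\mathcal V$. Let $\mathcal W=\{\phi\in\mathcal V:(1+X)(1+|y|)\phi\in L^2\}$, and define
$$
\begin{aligned}
\mathfrak d(u,\phi)&=\eta\ell^3\big(\langle\nabla_\theta u_h,\nabla_\theta\phi_h\rangle+\delta^2\langle\nabla_\theta u_3,\nabla_\theta\phi_3\rangle\big),\\
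\mathfrak s(u,\phi)&=\langle i\kappa u_h+fu_h^\perp,\phi_h\rangle+i(\kappa\delta^2-\kappa^{-1})\langle u_3,\phi_3\rangle .
\end{aligned}
$$
A *weak solution* of (1.2) is a field $u\in\mathcal V$, with $\rho=u_3/(i\kappa)$, such that $(\mathfrak d+\mathfrak s)(u,\phi)=\eta\langle F,\phi_h\rangle$ for all $\phi\in\mathcal W$. It is a *Leray solution* if also $\mathfrak d(u,u)\le\eta\Re\langle F,u_h\rangle$.

**The first two terms.** Put
$$\mathcal L=i\sigma\Delta+\partial_1-\ell^3\Delta_\theta\Delta_h,\qquad Mv=Dv+yv^\perp .$$
Call $p$ *clamped* if $p=\partial_1p=0$ on $\partial\Omega$. Define
$$
\begin{aligned}
&\mathcal Lp^0=\operatorname{curl}F,\quad p^0\text{ clamped},\quad u^0=(\nabla_h^\perp p^0,0),\quad \rho^0=-\partial_3p^0,\\
&w^1=(Mu_h^0-F)^\perp,\quad \mathcal Lp^1=-\operatorname{curl}Mw^1,\\
&u^1=(\nabla_h^\perp p^1+w^1,\ i\sigma\rho^0),\quad u^1|_{\partial\Omega}=0,\quad \rho^1=-\partial_3p^1 .
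\end{aligned}\tag{1.3}
$$
These problems are solved in Sections 3 and 5. For a plane they give the terms of [DG], whose $u^1$ is $\beta$ times ours. Finally, let
$$\lambda_E=\varepsilon(\omega\nu_h\vartheta)^{1/2}m,\qquad z_0=e^{-i\pi/4},\qquad \rho_E=\rho^1|_{X=0}\,e^{-z_0X/\lambda_E}.$$

### 1.3 New results

Fix any $R>0$ and set
$$\|v\|_\star=\|v\|_{L^2(X<\varepsilon^{-R})}+\|\partial_2v\|+T^{-1}\|\partial_\tau v\|.$$

**Theorem 1.** Assume (F), (T) and $b<\min(a,b_*)$. Then (1.2) has a Leray solution. If $g$ is affine, it is the only weak solution. Every Leray solution satisfies, for $n=0,1,2$,
$$\Big\|u_j-\sum_{k<n}\eta^ku_j^k\Big\|_\star\lesssim\mu^n(1+L^{1/2})\qquad(j=1,3),$$
$$\Big\|u_2-\sum_{k<n}\eta^ku_2^k\Big\|_\star+\Big\|\rho-\sum_{k<n}\eta^k\rho^k+\mathbf 1_{n=2}\,\eta\rho_E\Big\|_\star\lesssim\mu^nA .$$
Moreover, for every $N$ there is $J$ such that the expansion $u^{(J)}$ defined in (5.5) satisfies $\|\nabla(u-u^{(J)})\|\lesssim\varepsilon^N$.

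**Theorem 2 (sharpness).** Let $g'$ be a nonzero constant and $(2a-d)/3<b<a$. Let $F$ satisfy (F) and have compact Fourier support in the tangential variables. Assume $\int_0^\infty\operatorname{curl}F\,dX\not\equiv0$. Then $\|u_2^0\|\asymp A$, and the weak solution satisfies
$$\|u_h-u_h^0\|_{L^2(L<X<2L)}+\|\rho-\rho^0\|_{L^2(L<X<2L)}\gtrsim\min(1,\mu)\,A .$$

These theorems settle the question in [DG]. Over a planar slope, **the quasi-geostrophic approximation holds on the whole range $b\le(3a-d)/4$ if and only if $5a+d<4$.** For example, it fails at leading order for $a=\frac12$, $d=2$, $b=-\frac18$. The first-order rate $\varepsilon\beta$ fails as soon as $b>(2a-d)/3$.

The mechanism is the reflection of long Rossby waves into short ones at a western boundary (see [P]). The wavenumber of the short waves, of order $1/\sigma$, depends on $f$. Replacing $f$ by $1$ therefore causes a phase error of order $\eta YL/\sigma=\mu$.

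**Corollary 3.** Assume the hypotheses of Theorem 1. Let $|(u,\rho)|_E^2=\|u_h\|^2+\delta^2\|u_3\|^2+\|\rho\|^2$ and
$$U^{\rm app}(t)=\Re\, e^{i\omega t}\big(u^0+\eta u^1,\ \rho^0+\eta\rho^1-\eta\rho_E\big).$$
Let $U=(u,\rho)$ be a finite-energy weak solution of the Cauchy problem for (1.1), with test fields in $\mathcal W$, that satisfies the energy inequality. Then for all $N$ and $t\ge0$,
$$|U(t)-U^{\rm app}(t)|_E\le|U(0)-U^{\rm app}(0)|_E+C_N(\mu^2A+\varepsilon^Nt).$$

**Comparison with [DG].** For a plane and $b\le(2a-d)/3$, Theorem 1 gives the rates of [DG, Theorem 1.2]. The formulations differ in three ways.

- The error in [DG] is stated in $H^1_{x,y}L^2_z$. The last step of that proof bounds this norm by $\|\nabla(u-u^{\rm app})\|$, which controls its derivative part. Our norm controls that part, and also the $L^2$ norm up to distance $\varepsilon^{-R}$. We claim no $L^2$ bound beyond that distance for the periodic solution.
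- The term $\rho_E$ is absent from the statement in [DG]. It appears because $\rho$ vanishes on $\partial\Omega$ while $\rho^1$ need not. By Theorem 1, it can be omitted exactly when $\eta\|\rho_E\|_\star\lesssim\mu^2A$.
- Corollary 3 replaces the growth $(\varepsilon\beta)^2t$ of [DG, Theorem 1.4] by $\varepsilon^Nt$. Its time-independent term keeps the factor $A$ of the periodic theorem, which that statement does not have.

We do not treat nonlinear terms, topography depending on $y$, or horizontal parts of the bottom.

The hierarchy of correctors and the leading Ekman mode come from [DG]. Weighted energy estimates for the two-dimensional Munk equation go back to [BC]; see also [DSR]. The main new tools are a weighted estimate for $\mathcal L$ that tracks the dependence on frequency, and an Ekman scaling that is uniform across cliffs.

## 2. Classes of functions

All functions are families indexed by $\varepsilon$. Let $c$ be the constant of Lemma 4 below, and put
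$$\lambda_S=\lambda\Lambda^{-1/2}=(\ell^3/\lambda)^{1/2},\qquad \gamma_*=\min(\gamma_0,\ c\ell^3/\sigma^4,\ c\sigma^2/\ell^3)\le c/L .$$
Let $\mathcal Z$ range over the operators $(y/Y)^i(T^{-1}\partial_\tau)^k\partial_2^j$. In the following definitions the bounds are required for all $i,k,l,N\in\mathbb N$ and $j\in\mathbb Z$.

- Interior terms $\mathcal I$: $\ \|e^{\gamma_0X}y^i\partial_2^j\partial_1^k\partial_3^lv\|\lesssim1$.
- Negligible terms $\mathcal N$: $\ \|e^{\gamma_*X}y^i\partial_2^j\partial_1^k\partial_3^lv\|\lesssim\varepsilon^N$.
- Layer terms $\mathcal B$: $\ \|e^{cX/L}\mathcal Z(\lambda_S\partial_1)^lv\|\lesssim L^{1/2}$.
- Boundary data $\Gamma$: $\ \|\mathcal Zv\|_{L^2(dy\,dx_3)}\lesssim1$.

For $n=0,1,2$, let $\mathcal B_n=\{v:(\lambda\partial_1)^iv\in\mathcal B\text{ for }0\le i\le n\}$. Let
$$\mathcal B_{-2}=\mathcal B+\lambda\partial_1\mathcal B+(\lambda\partial_1)^2\mathcal B .$$

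Differentiation, $y$, $\partial_2^{-1}$ and $\partial_1^{-1}:=-\int_X^\infty$ preserve $\mathcal I$ and $\mathcal N$. For the layer classes, we use $\lambda T\le1$, $\partial_3=\partial_\tau-g'\partial_1$, $D/\lambda=i\sigma/\lambda-\lambda_S^2\Delta_\theta$ and $[\partial_2^j,y]=j\partial_2^{j-1}$. These show that $\mathcal Z$, $D/\lambda$ and multiplication by $g'$ preserve each $\mathcal B_n$, and that
$$\lambda\nabla:\mathcal B_{n+1}\to\mathcal B_n\ \ (n=0,1),\qquad \lambda\mathcal L:\mathcal B_2\to\mathcal B,\qquad \lambda\mathcal L:\mathcal B\to\mathcal B_{-2}.\tag{2.1}$$
Since $\lambda^2=\Lambda\lambda_S^2$,
$$\mathcal B\subset\Lambda\mathcal B_2,\qquad \mathcal B_{-2}\subset\Lambda\mathcal B.\tag{2.2}$$
The inequality $\|v|_{X=0}\|^2\le2\|v\|\|\partial_1v\|$ gives
$$(\mathcal I+\mathcal N)|_{X=0}\subset\Gamma,\qquad \mathcal B_1|_{X=0}\subset\Lambda^{1/2}\Gamma.\tag{2.3}$$
For a class $\mathcal C$, write $\varepsilon^\infty\mathcal C=\bigcap_N\varepsilon^N\mathcal C$. Both $\varepsilon^\infty\mathcal I$ and $\varepsilon^\infty\mathcal B$ lie in $\mathcal N$.

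**Asymptotic inversion.** Suppose that $P_0$ and $P_1$ map a class $\mathcal C$ into a class $\mathcal C'$, that $P_0$ has a right inverse $Q:\mathcal C'\to\mathcal C$, and that $t>0$. Then for every $v_0\in\mathcal C$ there is $v\in v_0+\varepsilon^t\mathcal C$, with $v-v_0$ in the range of $Q$, such that
$$(P_0+\varepsilon^tP_1)v-P_0v_0\in\varepsilon^\infty\mathcal C' .\tag{2.4}$$
This is Borel summation. Put $v_j=(-\varepsilon^tQP_1)^jv_0$ and $v=v_0+\sum_{j\ge1}\mathbf 1_{\varepsilon\le\varepsilon_j}v_j$. Choose $\varepsilon_j\downarrow0$ so that the first $j$ normalized seminorms of $v_j$ are at most $2^{-j}\varepsilon^{t(j-1)}$ for $\varepsilon\le\varepsilon_j$. Then $v-\sum_{j<J}v_j\in\varepsilon^{tJ}\mathcal C$ for every $J$, and (2.4) follows by telescoping.

We fix a smooth cutoff $\zeta$, equal to $1$ near $0$ and supported in $[-1,1]$.

## 3. The quasi-geostrophic problem

This section does not use the condition $b<b_*$.

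### 3.1 Weighted estimates

For $\varsigma\ge0$, let $\mathcal L^\varsigma=\mathcal L+i\varsigma\partial_\tau^2$ and $\bar\sigma=\sigma+\varsigma$. The added term is needed only when $\sigma<\ell$, and it will be removed in Proposition 6.

**Lemma 4.** There is $c\in(0,1)$, depending only on $\|g'\|_\infty$, with the following property. If $0<\gamma\le c\min(\ell^3/\bar\sigma^4,\bar\sigma^2/\ell^3)$ and $q\in C_c^\infty(\Omega)$, then
$$\big|\langle e^{\gamma X}\mathcal L^\varsigma e^{-\gamma X}q,q\rangle\big|\gtrsim\gamma\|q\|^2+\gamma\bar\sigma^2\|\nabla q\|^2+\ell^3\|\nabla_\theta\nabla_hq\|^2 .$$

*Proof.* Write the right side as $N^2=N_0^2+N_1^2+N_2^2$. The hypothesis implies $\gamma\bar\sigma\le c$ and $\gamma\ell\le c$. Let $\nabla^\pm=\nabla\pm\gamma\nabla X$. The negative of the scalar product is
$$\mathfrak b=i\sigma\langle\nabla^-q,\nabla^+q\rangle+i\varsigma\|\partial_\tau q\|^2-\langle\partial_1q,q\rangle+N_0^2+\ell^3\langle\nabla_\theta^-\nabla_h^-q,\nabla_\theta^+\nabla_h^+q\rangle .$$
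Since $\ell^{3/2}(\gamma\|\nabla q\|+\gamma^2\|q\|)\le c^{1/2}(N_0+N_1)$, the last term equals $N_2^2+O(c^{1/2}N^2)$. Also,
$$\langle\nabla^-q,\nabla^+q\rangle=\|\nabla q\|^2-\gamma^2\|q\nabla X\|^2+2i\gamma\Im\langle\nabla q,q\nabla X\rangle .$$
Hence
$$\Re\mathfrak b\ge N_0^2+N_2^2-C_0N_0N_1-Cc^{1/2}N^2 .$$

From $\|\nabla_hq\|^2\le\|q\|\|\Delta_hq\|$ we get
$$\gamma\bar\sigma^2\|\nabla_hq\|^2\lesssim(\gamma\bar\sigma^4/\ell^3)^{1/2}N_0N_2\le c^{1/2}N^2 .$$
In particular, $\gamma\bar\sigma|\langle\partial_1q,q\rangle|\lesssim c^{1/4}N^2$. Moreover, $\|\partial_\tau q\|^2\ge\frac12\|\nabla q\|^2-C\|\nabla_hq\|^2$. Therefore
$$\gamma\bar\sigma\,\Im\mathfrak b\ge\tfrac12N_1^2-Cc^{1/4}N^2 .$$
For small $c$, it follows that $\Re\mathfrak b+(1+C_0^2)\gamma\bar\sigma\,\Im\mathfrak b\ge\frac14N^2$. ∎

**Lemma 5.**

(a) Let $\varsigma=\lambda-\sigma$. For $S\in\mathcal B_{-2}$, the equation $\lambda\mathcal L^\varsigma p=S$ has a clamped solution $p\in\Lambda\mathcal B_2$, depending linearly on $S$.

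(b) For $S\in\mathcal N$, the equation $\mathcal Lp=S$ has a clamped solution $p\in\mathcal N$.

*Proof.* (a) Apply Lemma 4 with $\bar\sigma=\lambda$ and $\gamma=c/L$. This is allowed because $\ell\le\lambda$. Let $V$ be the completion of $C_c^\infty(\Omega)$ for the norm
$$\|q\|_V=\|q\|+\lambda\|\nabla q\|+\lambda^2\|\nabla_\theta\nabla_hq\| .$$
By the Lax–Milgram theorem, $P=e^{\gamma X}\lambda\mathcal L^\varsigma e^{-\gamma X}$ is an isomorphism $V\to V'$, and $\|P^{-1}\|\lesssim\Lambda$. Since $\gamma\lambda\le1$, we have $\|e^{\gamma X}\mathcal ZS\|_{V'}\lesssim L^{1/2}$. Put $q=e^{\gamma X}p=P^{-1}e^{\gamma X}S$.

*Tangential regularity.* The operator $\partial_2$ commutes with $P$. We claim that every iterated commutator of $P$ with $y/Y$ and $T^{-1}\partial_\tau$ is a finite sum of terms $O\partial_2^j$ with $\|O\|_{V\to V'}\lesssim\Lambda^{-1}$. Both operators commute with $e^{\gamma X}$ and $\partial_\tau^2$, and $\gamma\lambda\le1$. So it suffices to examine $\lambda\mathcal L$.

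We have $[\partial_\tau,\partial_3]=-g''\partial_1$. Commutators with $T^{-1}\partial_\tau$ alone are therefore sums of terms
$$(i\lambda\sigma-\lambda\ell^3\theta\Delta_h)A_1A_2 .$$
Here each $A_i$ is either $\partial_3$ or $T^{-j}g^{(j+1)}\partial_1$ with $j\ge1$, and at least one is of the second kind. By (T), that one has a coefficient of size $O(\Lambda^{-1})$. Move $A_1$ onto the test function, together with one $\nabla_h$ in the viscous term. This gives the claim for these commutators.

A commutator involving $y/Y$ has a factor at most $Y^{-1}$. Apart from powers of $\partial_2$, its terms are
$$\lambda\sigma,\qquad \lambda\ell^3,\qquad \lambda\ell^3\partial_1^2,\qquad \lambda\ell^3\theta A_1A_2,$$
where now both $A_i$ may equal $\partial_3$. Each has norm $O(\lambda^2)$ from $V$ to $V'$, and $\lambda^2/Y\le\Lambda^{-1}$. This proves the claim.

The factor $\Lambda^{-1}$ cancels the norm of $P^{-1}$. Induction on $i+k$, for all $j\in\mathbb Z$ at once, now gives
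$$\|\mathcal Zq\|_V\lesssim\Lambda L^{1/2}.$$
As usual, each step is justified by first replacing $\partial_\tau$ by a difference quotient, $y$ by $(e^{ity}-1)/(it)$, and $\partial_2^j$ by a truncated multiplier.

*Normal regularity.* Let $\mathcal B^{(l)}$ be defined like $\mathcal B$, but with at most $l$ factors $\lambda_S\partial_1$. We have shown that $p$, $\lambda\partial_1p$ and $z=(\lambda\partial_1)^2p$ lie in $\Lambda\mathcal B^{(0)}$. Suppose that they lie in $\Lambda\mathcal B^{(l)}$.

In the coordinates $(X,y,x_3)$, the term of $\lambda\mathcal L^\varsigma p$ with four normal derivatives is $-\vartheta(\lambda_S\partial_1)^2z$, and $\vartheta\ge1$. The terms with three normal derivatives lie in $\lambda_S\partial_1(\Lambda\mathcal B^{(l)})$. The others lie in $\Lambda\mathcal B^{(l)}$, and so does $S$, by (2.2). Thus
$$(\lambda_S\partial_1)^2z=r_0+\lambda_S\partial_1r_1,\qquad r_0,r_1\in\Lambda\mathcal B^{(l)} .$$
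On a unit interval, $z''=r_0+r_1'$ implies $\|z'\|\lesssim\|z\|+\|r_0\|+\|r_1\|$. Apply this to $\mathcal Z(\lambda_S\partial_1)^lz$ on intervals of length $\lambda_S$, on each of which the weight varies by a bounded factor. We obtain $z\in\Lambda\mathcal B^{(l+1)}$. The same follows for $p$ and $\lambda\partial_1p$, since $\lambda_S\le\lambda$. Hence $p\in\Lambda\mathcal B_2$.

(b) Apply Lemma 4 with $\varsigma=0$ and $\gamma=\gamma_*$, and repeat the two inductions. The inverse and all commutators are bounded by powers of $\varepsilon^{-1}$. So each seminorm of $p$ is bounded by a power of $\varepsilon^{-1}$ times finitely many seminorms of $S$. ∎

**Proposition 6.** Let $\Theta\ge1$ be a power of $\varepsilon$. Let $S\in\mathcal I+\mathcal N+\Theta\lambda^{-1}\mathcal B_{-2}$ and $h_0,h_1\in\Theta\Lambda^{1/2}\Gamma$. Then the problem
$$\mathcal Lp=S,\qquad p|_{X=0}=h_0,\qquad \lambda\partial_1p|_{X=0}=h_1$$
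has a unique solution in $\mathcal I+\mathcal N+\Theta\Lambda\mathcal B_2$.

*Proof.* Let $S_I$ be the interior part of $S$. The operator $\mathcal L-\partial_1$ maps $\mathcal I$ into $\lambda\mathcal I$. By (2.4) there is
$$p_I\in\partial_1^{-1}S_I+\lambda\mathcal I\qquad\text{with}\qquad \mathcal Lp_I-S_I\in\mathcal N .$$
Subtract $p_I$. By (2.3), the boundary data stay in the same class. Next subtract the lift $(h_0+h_1X/\lambda)\zeta(X/\lambda)$, which lies in $\Theta\mathcal B_2$. By (2.1), we are left with a clamped problem whose source lies in $\mathcal N+\Theta\lambda^{-1}\mathcal B_{-2}$.

If $\sigma\ge\ell$, then $\varsigma=0$, and Lemma 5(a) solves the layer part exactly. If $\sigma<\ell$, then $\Lambda=1$, and $\lambda\varsigma\partial_\tau^2$ maps $\mathcal B_2$ into $(\ell T)^2\mathcal B$. In that case Lemma 5(a) and (2.4) solve the layer part modulo $\mathcal N$.

Lemma 5(b) removes the negligible remainders. Uniqueness follows from Lemma 4 with $\gamma=\gamma_*$. ∎

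### 3.2 The leading term

Proposition 6 overestimates $p^0$ when $\Lambda>1$. To obtain its true size, we put the reflected wave into the lift of the boundary data.

We first record the characteristic roots when $g$ is affine and $\Lambda>1$. In this case $\lambda=\sigma$ and $\Lambda\to\infty$. The function $\exp i(\xi y+\xi'x_3+KX/\sigma)$ is annihilated by $\mathcal L$ if and only if
$$K^2+\alpha_2+(\alpha_1-g'K)^2-K=i\alpha_3(K^2+\alpha_2)\big(K^2+\alpha_2+\theta(\alpha_1-g'K)^2\big),\tag{3.1}$$
where $\boldsymbol\alpha=(\sigma\xi',\sigma^2\xi^2,\Lambda^{-1})$.

At $\boldsymbol\alpha=0$ the roots are $0$ and $K_0=(1+g'^2)^{-1}$, and both are simple. For small $\boldsymbol\alpha$ they continue to analytic roots $K_{\rm long}$ and $K_1$, uniformly in $\theta\in[0,1]$. These roots are real when $\alpha_3=0$. Implicit differentiation gives
$$
\begin{gathered}
\Im K_1=\Lambda^{-1}\big(\vartheta K_0^4+O(|\boldsymbol\alpha|)\big),\qquad \partial_{\alpha_2}K_1=-1+O(|\boldsymbol\alpha|),\\
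\Im K_{\rm long}=O(\Lambda^{-1}|\boldsymbol\alpha|).
\end{gathered}\tag{3.2}
$$
Since $K_1$ depends on $\xi$ only through $\sigma^2\xi^2$,
$$|\partial_\xi^j(K_1X/\sigma)|\lesssim\sigma L\langle\xi\rangle^j\le Y\langle\xi\rangle^j\qquad(j\ge1,\ X\le2L).\tag{3.3}$$

**Proposition 7.** We have $p^0\in\mathcal I+\mathcal N+\mathcal B_2$. If $\Lambda>1$, then more precisely $p^0\in p_I+p_B+\mathcal N$, where
$$p_I\in\partial_1^{-1}\operatorname{curl}F+\sigma\mathcal I,\qquad p_B\in\mathcal B_2,\qquad \mathcal Lp_B=0,\qquad p_I+p_B\text{ is clamped}.$$

*Proof.* For $\Lambda=1$ this is Proposition 6. Let $\Lambda>1$. Take $p_I$ from the preceding proof and put $h_0=-p_I|_{X=0}$. By Lemma 5, it suffices to find $\tilde p\in\mathcal B_2$ such that $p_I+\tilde p$ is clamped and $\sigma\mathcal L\tilde p\in\Lambda^{-1}\mathcal B_{-2}$. We construct it as $\tilde p_1+\tilde p_2$.

*The reflected wave when $g$ is affine.* In tangential Fourier variables, set
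$$\widehat{\tilde p_1}=\hat h_0\,\zeta\big(C\sigma|(\xi,\xi')|\big)\,\zeta(X/L)\,e^{iK_1X/\sigma},$$
with $C$ so large that $K_1$ is defined on the support and has $\Im K_1\ge0$ there. By (3.3), $\tilde p_1\in\mathcal B_2$. Only derivatives of $\zeta(X/L)$ contribute to $\sigma\mathcal L\tilde p_1$, and each gains a factor $\sigma/L=\Lambda^{-1}$. So $\sigma\mathcal L\tilde p_1\in\Lambda^{-1}\mathcal B$.

The trace of $\tilde p_1$ differs from $h_0$ by an element of $\varepsilon^\infty\Gamma$. We correct it by adding that difference times $\zeta(X/\lambda)$.

*The reflected wave when $g$ is not affine.* Here (T) forces $\Lambda\le T$, and hence $L\le1$. Solve the eikonal equation
$$|\nabla\Phi|^2=\partial_1\Phi,\qquad \Phi|_{X=0}=0,\qquad \nabla\Phi|_{X=0}=(1+g'^2)^{-1}\nabla X$$
for a real function $\Phi(x_1,x_3)$. The characteristics are straight lines with direction $2\nabla\Phi-e_1$. On the boundary, $(2\nabla\Phi-e_1)\cdot\nabla X=1$. So $\Phi$ exists, with all derivatives bounded, in a fixed strip $0\le X\le X_0$.

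Put $B=h_0\,\zeta(X/(X_0L))$ and $\tilde p_1=Be^{i\Phi/\sigma}$. On its support, $|\partial_\tau^j\Phi|/\sigma\lesssim X/\sigma\lesssim\Lambda\le T$. Hence $\tilde p_1\in\mathcal B_2$. The eikonal equation gives
$$\sigma\mathcal L\tilde p_1=e^{i\Phi/\sigma}\big[\sigma(\partial_1B-2\nabla\Phi\cdot\nabla B-B\Delta\Phi)+i\sigma^2\Delta B\big]-\Lambda^{-1}\sigma^4\Delta_\theta\Delta_h\tilde p_1 .$$
Each derivative of $B$ costs at most $1/L$, so this lies in $\Lambda^{-1}\mathcal B$.

*The normal derivative.* In both cases, let $h_2=-\partial_1(p_I+\tilde p_1)|_{X=0}\in\lambda^{-1}\Gamma$ and put
$$\tilde p_2=h_2X\zeta(X/\lambda_S).$$
Since $\lambda^{-1}\lambda_S^{3/2}=\Lambda^{-5/4}L^{1/2}$, we have $\tilde p_2\in\Lambda^{-5/4}\mathcal B$. By (2.1) and (2.2), $\tilde p_2\in\mathcal B_2$ and $\sigma\mathcal L\tilde p_2\in\Lambda^{-1}\mathcal B_{-2}$. ∎

## 4. An Ekman layer that is uniform across cliffs

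Let $Z=X/\lambda_E$. Note that
$$\lambda_E^2=\kappa\eta\ell^3m^2\vartheta,\qquad \lambda_E\lesssim\eta\lambda^2,\qquad \lambda_ET/m\lesssim\eta,\qquad \kappa\le\eta.\tag{4.1}$$
Let $\mathcal E$ be the class of profiles $U(Z,y,x_3)$ such that
$$\|Z^n\partial_Z^l(y/Y)^i(T^{-1}\partial_{x_3})^k\partial_2^jU\|_{L^2(Z>0)}\lesssim1\qquad(n,l,i,k\in\mathbb N,\ j\in\mathbb Z).$$

**Lemma 8.** Assume $\eta Y\le1$ and let $h\in\Gamma$. There are $U_1,U_2,U_3,\Pi\in\mathcal E$ with
$$U_3|_{Z=0}=h,\qquad U_3-he^{-z_0Z}\in\eta\mathcal E,$$
such that the fields
$$u=(mU_1,mU_2,U_3),\qquad p=\frac{\lambda_E}{\kappa m}\Pi,\qquad \rho=\frac{U_3}{i\kappa}$$
satisfy $\operatorname{div}u=0$ exactly. They also satisfy the momentum equations of (1.2), with $F=0$, modulo $\varepsilon^\infty\mathcal E$.

*Proof.* By (T) and $|g'|\le m$, we have $|\partial_3^j(m^2)|\lesssim T^jm^2$. Hence $|\partial_3^jm^t|\lesssim T^jm^t$ for each real $t$. Also, $s=g'/m$ satisfies $|\partial_3^js|\lesssim T^j$.

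On profiles, $\partial_1=\lambda_E^{-1}\partial_Z$ and $\partial_\tau=\partial_{x_3}-(\lambda_E'/\lambda_E)Z\partial_Z$. So $T^{-1}\partial_\tau$ preserves $\mathcal E$, as do its conjugates by powers of $m$ and $\lambda_E$. Multiplication by $s$ or $f$ also preserves $\mathcal E$.

Write $O(\eta)$ for an operator mapping $\mathcal E$ into $\eta\mathcal E$. We have
$$\Delta_\theta=\vartheta\partial_1^2+\partial_2^2+\theta(\partial_\tau^2-2g'\partial_\tau\partial_1-g''\partial_1).$$
Together with (4.1), this gives
$$\kappa m^2\eta D=i\kappa^2m^2-\vartheta^{-1}\lambda_E^2\Delta_\theta=-\partial_Z^2+O(\eta).$$
The same formula holds after conjugation by $m$.

Multiply the horizontal momentum equations by $\kappa m$, the vertical one by $\kappa$, and the divergence by $\lambda_E/m$. Use $\delta^2/m^2=1-s^2$ and (4.1). The system becomes $P_0+O(\eta)$, where, with primes denoting $\partial_Z$,
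$$P_0(U,\Pi)=\big(-U_1''+\Pi',\ \ -U_2'',\ \ -(1-s^2)U_3''-s\Pi'-iU_3,\ \ U_1'-sU_3'\big).$$

To solve $P_0(U,\Pi)=(R_1,\dots,R_4)$, let $\partial_Z^{-1}=-\int_Z^\infty$ and put
$$U_2=-\partial_Z^{-2}R_2,\qquad U_1=sU_3+\partial_Z^{-1}R_4,\qquad \Pi=U_1'+\partial_Z^{-1}R_1 .$$
The remaining equation is
$$-U_3''-iU_3=R_3+s(R_1+R_4').$$
Its left side does not depend on the slope. We solve it with $U_3|_{Z=0}=0$ using the kernel $(2z_0)^{-1}\big(e^{-z_0|Z-\tilde Z|}-e^{-z_0(Z+\tilde Z)}\big)$. This defines a right inverse of $P_0$ on $\mathcal E^4$.

The kernel of $P_0$ contains the element $U_3=he^{-z_0Z}$, $U_1=sU_3$, $U_2=0$, $\Pi=sU_3'$. Apply (2.4) to this element. Finally, subtract from $U_1$ the antiderivative of the negligible residual in the fourth equation. This makes the divergence vanish exactly. ∎

## 5. The expansion to all orders

Assume $b<b_*$, so that $\eta Y\le\mu\to0$. Put $G=\Lambda Y$, so that $\mu=\eta G$. Terms with a negative index are zero. For $k\ge0$, define
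$$
\begin{gathered}
w^k=(Mu_h^{k-1}-\mathbf 1_{k=1}F)^\perp,\qquad u_h^k=\nabla_h^\perp p^k+w^k,\\
u_3^k=i\sigma\rho^{k-1},\qquad \rho^k=-\partial_3p^k-\delta^2Du_3^{k-1}.
\end{gathered}\tag{5.1}
$$
These relations express the momentum and density equations of (1.2) at order $\eta^k$.

They give
$$\operatorname{div}u^{k+1}=-\operatorname{curl}(Mu_h^k)+\mathbf 1_{k=0}\operatorname{curl}F+i\sigma\partial_3\rho^k .$$
Also, $\operatorname{curl}Mv=D\operatorname{curl}v+v_2+y\operatorname{div}_hv$. Clearly $\operatorname{div}u^0=0$. If $\operatorname{div}u^k=0$, then $\operatorname{div}u^{k+1}=0$ is therefore equivalent to
$$\mathcal Lp^k=S^k:=\mathbf 1_{k=0}\operatorname{curl}F-D\operatorname{curl}w^k-w_2^k+y\partial_3u_3^k-i\sigma\delta^2D\partial_3u_3^{k-1}.\tag{5.2}$$

The trace of $u_3^k$ is known from step $k-1$. Let $(u_E^k,p_E^k)$ be the Ekman layer with this vertical trace, obtained from Lemma 8 after scaling the data by a power of $\varepsilon$. We impose $u^k=u_E^k$ on $\partial\Omega$, that is,
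$$p^k=\partial_2^{-1}(w_1^k-u_{E,1}^k),\qquad \partial_1p^k=u_{E,2}^k-w_2^k\qquad\text{at }X=0.\tag{5.3}$$
We have $u_3^0=0$. Since $p^0$ is clamped, $u_3^1$ has zero trace. So $u_E^0=u_E^1=0$, and the first two terms are those of (1.3).

**Lemma 9.** The recursion is well defined. Modulo $\mathcal I+\mathcal N$,
$$p^k\in G^k\mathcal B_2,\qquad u_1^k,u_3^k\in G^k\mathcal B_1,\qquad u_2^k,\rho^k\in\lambda^{-1}G^k\mathcal B_1 .$$

*Proof.* For $k=0$, use Proposition 7 and (2.1). Let $k\ge1$ and $\Theta=YG^{k-1}$. Modulo $\mathcal I+\mathcal N$, the induction hypothesis gives
$$w_1^k=-Du_2^{k-1}-yu_1^{k-1}\in\Theta\mathcal B_1,\qquad w_2^k=Du_1^{k-1}-yu_2^{k-1}\in\lambda^{-1}\Theta\mathcal B_1,$$
and $u_3^k\in G^{k-1}\mathcal B_1$. Since $D/\lambda$ preserves the layer classes, (2.1) shows that every term of $S^k$ lies in $\mathcal I+\mathcal N+\lambda^{-1}\Theta\mathcal B$.

By (2.3), the trace of $u_3^k=i\sigma\rho^{k-1}$ lies in $(\sigma/\lambda)\Lambda^{1/2}G^{k-1}\Gamma$. By Lemma 8, so does the trace of $u_E^k$. Thus the data for $p^k$ and $\lambda\partial_1p^k$ in (5.3) lie in $\Theta\Lambda^{1/2}\Gamma$.

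Proposition 6 now gives $p^k$, with layer part in $\Theta\Lambda\mathcal B_2=G^k\mathcal B_2$. The other assertions follow from (5.1). ∎

Let $\|v\|_\sharp=\|v\|+\|\partial_2v\|+T^{-1}\|\partial_\tau v\|$, so that $\|v\|_\star\le\|v\|_\sharp$. A profile in $\mathcal E$ has $\sharp$-norm $O(\sup\lambda_E^{1/2})=O(\lambda^{1/2})$. Therefore
$$
\begin{gathered}
\|(u_1^k,u_3^k)\|_\sharp\lesssim G^k(1+L^{1/2}),\qquad \|(u_2^k,\rho^k)\|_\sharp\lesssim G^kA,\\
\|u_E^k\|_\sharp\lesssim\sigma G^{k-1}A\le G^{k-1}L^{1/2},\qquad \|u_{E,3}^2/(i\sigma)-\rho_E\|_\sharp\lesssim\eta GA .
\end{gathered}\tag{5.4}
$$

Define
$$
\begin{gathered}
u^{(J)}=\sum_{k\le J}\eta^k(u^k-u_E^k),\qquad p^{(J)}=\sum_{k\le J}\eta^k(p^k-p_E^k),\\
\rho^{(J)}=\frac{u_3^{(J)}}{i\kappa}=\sum_{k<J}\eta^k\Big(\rho^k-\frac{u_{E,3}^{k+1}}{i\sigma}\Big).
\end{gathered}\tag{5.5}
$$
Then $u^{(J)}\in\mathcal W$, and the density equation holds exactly. By (5.1), for $J\ge1$ the residual in the momentum equations of (1.2) is
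$$\mathbf r=\big(\eta^{J+1}Mu_h^J,\ \ \eta^{J+1}\delta^2Du_3^J-\eta^J\rho^J\big)\quad\text{modulo }\varepsilon^\infty\mathcal E .$$
By Lemma 9, there is $C_1$, independent of $J$, such that
$$\|(1+X)\mathbf r\|\le C_J\,\varepsilon^{-C_1}\mu^J.\tag{5.6}$$

## 6. Proof of Theorem 1 and Corollary 3

The existence and uniqueness arguments do not use $b<b_*$.

**Existence.** The form $\mathfrak s$ is skew-Hermitian, and
$$\mathfrak d(u,u)\ge\eta\ell^3\theta\delta^2\|\nabla u\|^2.\tag{6.1}$$
Take increasing finite-dimensional subspaces with dense union in the separable Hilbert space $\mathcal W$. The Galerkin problems are uniquely solvable. Their solutions satisfy
$$\mathfrak d(u,u)=\eta\Re\langle F,u_h\rangle\le2\eta\|XF\|\|\nabla u\|,$$
so they are bounded in $\mathcal V$. For $\phi\in\mathcal W$, the map $\mathfrak s(\cdot,\phi)$ is continuous on $\mathcal V$, by Hardy's inequality. Any weak limit is therefore a Leray solution.

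**Uniqueness for affine $g$.** Let $w$ be the difference of two weak solutions. The problem is invariant under translation along $e_\tau=(g',0,1)$. We may thus assume that the Fourier support of $w$ in $\xi'$ is a compact set avoiding $0$. Then $w\in H^1$.

Let $\chi_n=\zeta(|(X,y)|/n)$, and test the equation with
$$\chi_nw-e_\tau\,\partial_\tau^{-1}(w\cdot\nabla\chi_n)\in\mathcal W .$$
We have $\Re\mathfrak s(w,\chi_nw)=0$. The contribution of the second term tends to $0$, because $f\nabla\chi_n$ is bounded and its support escapes to infinity. In the limit, $\mathfrak d(w,w)=0$, so $w=0$.

**Error estimate.** Write $u'=u^{(J)}$ and $v=u-u'$. The decay of $u'$ and $p^{(J)}$ allows integration by parts against any $\phi\in\mathcal V$:
$$(\mathfrak d+\mathfrak s)(u',\phi)=\eta\langle F,\phi_h\rangle+\langle\mathbf r,\phi\rangle .$$
Use this with $\phi=u$ and with $\phi=u'$. Use also the equation for $u$ tested with $u'$, and the Leray inequality. Since $\Re[\mathfrak s(u,u')+\mathfrak s(u',u)]=0$, we obtain
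$$\mathfrak d(v,v)=\mathfrak d(u,u)-2\Re\mathfrak d(u,u')+\mathfrak d(u',u')\le-\Re\langle\mathbf r,v\rangle\le2\|X\mathbf r\|\|\nabla v\| .$$
Since $\mu$ is a positive power of $\varepsilon$, (5.6) and (6.1) give $\|\nabla v\|\lesssim\varepsilon^N$ for $J$ large.

By Hardy's inequality, $\|v\|_\star\lesssim\varepsilon^{-R}\|\nabla v\|$. Also, $\rho-\rho^{(J)}=v_3/(i\kappa)$. So both errors are smaller than any prescribed power of $\varepsilon$ once $J$ is large. It remains to bound the terms of (5.5) with $k\ge n$, and these bounds are (5.4). This proves Theorem 1. ∎

**Proof of Corollary 3.** The pair $U^{(J)}=\Re\,e^{i\omega t}(u^{(J)},\rho^{(J)})$ solves (1.1) with momentum residual $\varepsilon^{-1}\Re(e^{i\omega t}\mathbf r)$. Let $W=U-U^{(J)}$. The same comparison, integrated in time, gives for large $J$
$$|W(t)|_E^2\le|W(0)|_E^2+2C\varepsilon^N\int_0^t|W|_E .$$
Hence $|W(t)|_E\le|W(0)|_E+C\varepsilon^Nt$. By (5.4), $|U^{(J)}-U^{\rm app}|_E\lesssim\mu^2A$ uniformly in time. ∎

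## 7. Proof of Theorem 2

Here $\lambda=\sigma\to0$, $\Lambda\to\infty$ and $A\to\infty$. Let $h=\int_0^\infty\operatorname{curl}F\,dX$. In this section, $O(\cdot)$ and $o(\cdot)$ applied to functions refer to $L^2$ norms.

**Step 1: the shape of $u_2^0$.** Use the decomposition of Proposition 7. The function $p_I$ has tangential Fourier support inside that of $F$. By uniqueness, so does $p_B$.

On this compact set, (3.1) has the roots $K_{\rm long}$ and $K_1$. Rescaling $K$ by $\Lambda^{1/2}$ shows that the other two roots are
$$\pm z_0\big(\Lambda(1+g'^2)/\vartheta\big)^{1/2}(1+o(1)).$$
Let $K_2$ be the one with positive imaginary part. Since $e^{cX/L}p_B\in L^2$, the other large root cannot occur in $\hat p_B$. By (3.2), neither can $K_{\rm long}$. Therefore
$$\hat p_B=c_1e^{iK_1X/\sigma}+c_2e^{iK_2X/\sigma},\qquad c_1+c_2=\hat h+O(\sigma),\qquad K_1c_1+K_2c_2=O(\sigma).$$
It follows that $c_1=\hat h+o(1)$ and $K_2c_2=O(1)$. The second exponential contributes $O(\sigma^{-1}\lambda_S^{1/2})=o(A)$ to $u_2^0=\partial_1p^0$. Thus
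$$u_2^0=w+o(A),\qquad \hat w=iK_0\sigma^{-1}\hat h\,e^{iK_1X/\sigma},\qquad \mathcal Lw=0.\tag{7.1}$$
By (3.2), $\|w\|\asymp\sigma^{-1}L^{1/2}=A$. Proposition 7 also gives $\|u_1^0\|+\|\rho^0\|\lesssim A$.

**Step 2: an exact equation for $u_2$.** Eliminating $p$ from (1.2) gives, in the sense of distributions,
$$D\operatorname{curl}u_h+u_2-i\sigma f\partial_3\rho=\operatorname{curl}F,$$
$$\partial_1\rho=-f\partial_3u_2+\eta\partial_3(Du_1-F_1)-i\kappa\eta\delta^2\partial_1D\rho .$$
Incompressibility gives $\partial_1\operatorname{curl}u_h=\Delta_hu_2+i\kappa\partial_2\partial_3\rho$. Apply $\partial_1$ to the first equation, substitute the second, and subtract $\mathcal Lu_2^0=\partial_1\operatorname{curl}F$. The result is
$$\mathcal L(u_2-u_2^0)+i\sigma(f^2-1)\partial_3^2u_2+\mathcal R=0,\tag{7.2}$$
where
$$\mathcal R=i\kappa\big[D\partial_2\partial_3\rho-f\partial_3^2(Du_1-F_1)+i\kappa\delta^2f\partial_1\partial_3D\rho\big].$$
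Write $f^2-1=Hq(y/Y)$, with
$$H=\eta Y(1+\eta Y),\qquad q(z)=\frac{2z+\eta Yz^2}{1+\eta Y}.$$
As $\varepsilon\to0$, $q$ converges to a nonconstant polynomial $q_0$. Below, $q$ stands for $q(y/Y)$.

**Step 3: a test function.** Fix a real nonzero $\chi\in C_c^\infty(1,2)$, and put $\phi=\chi(X/L)^2qw$. By (3.3), any fixed product of the operators $y/Y$, $\partial_2$, $\sigma\partial_1$, $\sigma\partial_3$ maps $\phi$ to a function of size $O(A)$.

The adjoint of $\mathcal L$ is $\mathcal L^*=-\mathcal L-2\ell^3\Delta_\theta\Delta_h$. On $\phi$, the last term costs $\ell^3/\sigma^4=1/L$. Since $\mathcal Lw=0$, only commutators contribute to $\mathcal L\phi$. The commutator with $\chi(X/L)^2$ costs $1/L$, and the one with $q$ costs $\sigma/Y\le1/L$. Hence
$$\|\mathcal L^*\phi\|\lesssim A/L.\tag{7.3}$$

The operator $\sigma\partial_3$ acts on $w$ with symbol $i(\sigma\xi'-g'K_1)$. This symbol tends to $-ig'K_0$ in $C^\infty$ on compact sets. With (7.1), we get
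$$\langle u_2^0,\sigma^2q\,\partial_3^2\phi\rangle=-g'^2K_0^2\|\chi(X/L)qw\|^2+o(A^2).\tag{7.4}$$

We claim that $\|\chi(X/L)qw\|\gtrsim A$. At $X=Lt$, multiplication of $w$ by $y/Y$ acts on the amplitude $\hat h$ as the operator
$$iY^{-1}\partial_\xi-t\Lambda Y^{-1}\partial_\xi K_1 .$$
By (3.2), its coefficients converge, with all derivatives, to those of
$$\mathcal D_t=i\iota_1\partial_\xi+2\iota_2t\xi,\qquad \iota_1=\lim Y^{-1},\quad \iota_2=\lim\sigma L/Y .$$
Here $\max(\iota_1,\iota_2)=1$. Also, $|e^{i\Lambda tK_1}|\gtrsim1$ for $1\le t\le2$. Hence
$$\liminf A^{-2}\|\chi(X/L)qw\|^2\gtrsim\int\chi(t)^2\,\|q_0(\mathcal D_t)\hat h\|^2\,dt .$$
If $\iota_1\ne0$, then $q_0(\mathcal D_t)$ is an ordinary differential operator in $\xi$ with constant nonzero leading coefficient. If $\iota_1=0$, it is multiplication by a nonzero polynomial. In neither case can it annihilate the nonzero compactly supported function $\hat h$. This proves the claim.

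**Step 4: conclusion.** Let $\mathsf e$ be the error to be bounded from below. It is finite by Hardy's inequality. Pair (7.2) with $\phi$, which is supported in $L<X<2L$, and move all derivatives of $u$ and $\rho$ onto $\phi$. There $D$ costs $\sigma$, each of $\partial_1$ and $\partial_3$ costs $1/\sigma$, and $f$ costs $1+\eta Y$. So
$$|\langle\mathcal R,\phi\rangle|\lesssim\eta(1+\eta Y)A(A+\mathsf e)\le HA(A+\mathsf e).$$
By (7.3), (7.4) and the claim,
$$\frac H\sigma A^2\lesssim\Big(\frac1L+\frac H\sigma\Big)A\,\mathsf e+HA(A+\mathsf e).$$
Since $\sigma\to0$, the term $HA^2$ is absorbed on the left. Using $L/\sigma=\Lambda$ and $H\Lambda\ge\mu$, we conclude that
$$\mathsf e\gtrsim\frac{H\Lambda}{1+H\Lambda}\,A\gtrsim\min(1,\mu)\,A .\qquad∎$$
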